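\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\bM{\mathbb{M}}
\def\bP{\mathbb{P}}
\def\bR{\mathbb{R}}
\def\bC{\mathbb{C}}
\def\Tr{\mathrm{Tr}\,}
\def\Im{\mathrm{Im}\,}
\def\id{\mathrm{id}}
\def\diag{\mathrm{diag}}
\def\ffi{\varphi}
\def\eps{\varepsilon}

\begin{document}
\baselineskip=16pt
\allowdisplaybreaks

\centerline{\LARGE Matrix concavity and linear pencils}
\medskip
\centerline{\LARGE for functions of Lieb type}
\bigskip
\centerline{Claude. Autonomous unpublished manuscript}

\medskip
\begin{abstract}
Let $F(A,B)=\{\Phi(A^p)^{1/2}\Psi(B^q)\Phi(A^p)^{1/2}\}^{1/(p+q)}$, where $\Phi$ and $\Psi$
are strictly positive linear maps. In the whole range of exponents where $\Tr F$ is jointly
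concave, we show that along each line one analytic family of unitaries makes $F$ itself
matrix concave. In the whole range where $\Tr F$ is jointly concave or convex, the
eigenvalues of $F$ along a line are limits of the lowest or the highest eigenvalues of linear
Hermitian pencils. These results imply the known unitary orbit inequalities for the powers of
$F$. They also give concavity/convexity theorems of every even order and a theorem of
Bessis--Moussa--Villani type. Counterexamples show that the first result extends neither to
planes nor to the whole convex range.

\bigskip\noindent
{\it 2020 Mathematics Subject Classification:} 15A42, 15A22, 47A56, 47A63

\bigskip\noindent
{\it Key words and phrases:}
Lieb's concavity, positive linear maps, unitary orbits, Pick functions, hyperbolic
polynomials, complete monotonicity
\end{abstract}

\section*{Introduction}

This paper is about the matrix functions
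$$
F_s(A,B):=\bigl\{\Phi(A^p)^{1/2}\Psi(B^q)\Phi(A^p)^{1/2}\bigr\}^s
$$
of positive definite matrices $A$ and $B$, where $\Phi,\Psi$ are strictly positive linear maps
and $p,q,s$ are real numbers with $s\ne0$. We put $\gamma:=p+q$, assume that $\gamma\ne0$, and
write $F:=F_{1/\gamma}$. Then $F$ is positively homogeneous of degree one and
$F_s=F^{\gamma s}$. The exponents will lie in one of two ranges:
\begin{itemize}
\item[(I)] $0\le p,q\le1$, or $-1\le p,q\le0$;
\item[(II)] $1\le p\le2$, $-1\le q\le0$ and $\gamma>0$.
\end{itemize}
The eigenvalues of $F_1$ are those of $\Phi(A^p)\Psi(B^q)$, so the results for (II) also hold
with $p$ and $q$ interchanged.

The theorems of Lieb \cite{Li}, Ando \cite{An}, Epstein \cite{Ep} and Carlen and Lieb
\cite{CL} concern special cases of $\Tr F_s$. For general $\Phi,\Psi$, Hiai
\cite[Theorem 1.1]{Hi1} proved under (I) and $|s|\ge1/2$ that $\Tr F_s$ is jointly concave if
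$0<\gamma s\le1$ and jointly convex if $-1\le\gamma s<0$. He removed the restriction
$|s|\ge1/2$ in \cite{Hi2}. For $\Phi=X^*\cdot X$ and $\Psi=\id$, the work of Carlen, Frank and
Lieb \cite{CFL} was completed by Zhang \cite{Zha}, who settled the range (II), and Huang
\cite{Hu} passed from the trace to concave unitarily invariant functionals. The strongest
earlier result known to us is due to Zhou \cite[Section IV]{Zho}, and it allows all
$\Phi,\Psi$. Assume (I) and $0<\gamma s\le1$. Then for pairs $Z_i=(A_i,B_i)$ and convex weights
$\alpha_i$ there are unitaries $U_i$ such that
\begin{equation}\label{F-0.1}
F_s\Bigl(\sum_i\alpha_iZ_i\Bigr)\ge\sum_i\alpha_iU_iF_s(Z_i)U_i^*.
\end{equation}
The reverse inequality holds under (I) with $\gamma s<0$ and under (II) with $\gamma s\ge1$.
These inequalities contain the earlier ones for $\Tr F_s$, as well as their versions for
symmetric norms and anti-norms, and their parameter ranges cannot be enlarged.

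We strengthen the conclusion in two directions. First, the unitaries in \eqref{F-0.1} depend on
all the points and weights. We show that on each line they can be chosen once and for all, so
that in the entire range of Hiai's theorem the trace can be dropped. Secondly, \eqref{F-0.1} is
a statement of second order. We show, under both (I) and (II), that on each line the spectrum
of $F$ is a limit of one end of the spectrum of a linear pencil. This gives inequalities of
higher order, of which the theorems of Hiai and Zhang are the case of order two.

In Section 1 we prove the theorem on matrix concavity, by combining Epstein's method with a
factorization argument. In Section 2 we construct the pencils; under (II) the tool is the
Helton--Vinnikov theorem on hyperbolic polynomials. In Section 3 we use a theorem of
Hein\"avaara \cite{He} to determine the signs of higher derivatives of $\Tr f(F)$. Section 4
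treats necessary conditions. In Section 5 we ask whether the unitaries can be chosen on the
whole domain, or on lines under (II). Both answers are negative in general.

\section{Matrix concavity along lines}

Let $\bM_n$, $\bM_n^+$ and $\bP_n$ denote the complex, the positive semidefinite and the
positive definite $n\times n$ matrices. The maps $\Phi:\bM_n\to\bM_l$ and $\Psi:\bM_m\to\bM_l$
are always linear and strictly positive, that is, $\Phi(\bP_n)\subset\bP_l$ and
$\Psi(\bP_m)\subset\bP_l$. We write $\Im X:=(X-X^*)/2i$ and $\bC^+:=\{z\in\bC:\Im z>0\}$, and
$X\simeq Y$ means unitary equivalence. Inner products are linear in the second variable. A
Hermitian-valued function on a convex set is {\it matrix concave} (or {\it matrix convex}) if it
is concave (or convex) in the positive semidefinite order. We often use Rellich's theorem
\cite[Chapter II, \S6]{Ka}: a real-analytic Hermitian family on an interval has real-analytic
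eigenvalues and a real-analytic orthonormal basis of eigenvectors.

We call $Z_1=(A_1,B_1)$ and $Z_2=(A_2,B_2)$ in $\bM_n^+\times\bM_m^+$ an {\it admissible pair}
if $Z_1+Z_2\in\bP_n\times\bP_m$. A {\it line} is a map $t\in J\mapsto(A+tH,B+tK)$, where
$A,B>0$, the matrices $H,K$ are Hermitian and not both zero, and $J$ is the open interval on
which both components are positive definite. Every line has the form
\begin{equation}\label{F-1.1}
(A+tH,B+tK)=x(t)Z_1+y(t)Z_2,\qquad t\in J,
\end{equation}
with an admissible pair $Z_1,Z_2$ and positive affine functions $x,y$. If $J$ is bounded, take
the two endpoints of the line. If $J=(t_0,\infty)$, which happens exactly when $H,K\ge0$, take
$Z_1=(A+t_0H,B+t_0K)$, $Z_2=(H,K)$, $x=1$ and $y=t-t_0$. The case $J=(-\infty,t_0)$ is
symmetric.

\begin{thm}\label{T-1.1}
Assume {\rm(I)} and let $Z_1,Z_2$ be an admissible pair. There are an $\bM_l^+$-valued measure
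$E$ on $[0,1]$ and a real-analytic unitary-valued function $U$ on $(0,\infty)$ such that
\begin{equation}\label{F-1.2}
U(y/x)F(xZ_1+yZ_2)U(y/x)^*=\int_{[0,1]}\frac{xy}{\xi x+(1-\xi)y}\,dE(\xi),\qquad x,y>0.
\end{equation}
\end{thm}

The integrand is a weighted harmonic mean, so the right-hand side is matrix concave and
non-decreasing in $(x,y)$. The functions $x^r$ for $0<r\le1$ and $-x^r$ for $-1\le r<0$ are
operator monotone and operator concave. Hence \eqref{F-1.1} gives the following matrix form of
\cite[Theorem 1.1]{Hi1}.

\begin{cor}\label{C-1.2}
Assume {\rm(I)}. For every line there is a real-analytic family of unitaries $U_t$, independent
of $s$, such that
$$
t\in J\longmapsto U_tF_s(A+tH,B+tK)U_t^*
$$
is matrix concave if $0<\gamma s\le1$ and matrix convex if $-1\le\gamma s<0$.
\end{cor}

Two lemmas are needed for the theorem. The first turns a condition on eigenvalues into an
operator inequality. Its idea, to reduce the norm to the spectral radius by an analytic
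similarity, comes from Bercovici, Foias and Tannenbaum \cite{BFT}.

\begin{lemma}\label{L-1.3}
Let $T:\bC^+\to\bM_l$ be analytic, and assume that all eigenvalues of $T(z)$ have non-negative
imaginary part. Then there is an analytic $G:\bC^+\to\bM_l$ such that, for every $z$,
$\Im G(z)\ge0$ and $G(z)$ has the same characteristic polynomial as $T(z)$.
\end{lemma}

\begin{proof}
Put $\kappa(z):=(z-i)/(z+i)$ and $W(\zeta):=\kappa(T(\kappa^{-1}(\zeta)))$ for $|\zeta|<1$. The
function $W$ is analytic, its spectral radius is at most $1$, and $1$ is never an eigenvalue.
Fix $0<\rho<1$ and let $W_\rho(\zeta):=\rho W(\rho\zeta)$. This is analytic near the closed
disc and has spectral radius at most $\rho$. By Cauchy's formula, $\|W_\rho^j\|$ decays
geometrically in $j$, uniformly on the unit circle. Thus
$$
R:=\sum_{j=0}^\infty(W_\rho^*)^jW_\rho^j
$$
is continuous on the circle, $R\ge I$ and $R-W_\rho^*RW_\rho=I$. Choose a Hermitian-valued
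trigonometric polynomial $R_1$ so close to $R$ that $R_1>0$ and $R_1>W_\rho^*R_1W_\rho$ on the
circle. By the matrix Fej\'er--Riesz theorem \cite{Ro}, $R_1=S^*S$ on the circle for a matrix
polynomial $S$ that is invertible on the closed disc. Then $V_\rho:=SW_\rho S^{-1}$ is a
contraction on the circle, and hence on the disc by the maximum principle.

By Montel's theorem, $V_\rho$ converges locally uniformly along some sequence $\rho\to1$. The
limit $V$ is analytic and contractive, and it has the same characteristic polynomial as $W$. In
particular $I-V$ is invertible. The function $G(z):=\kappa^{-1}(V(\kappa(z)))$, where
$\kappa^{-1}(V)=i(I+V)(I-V)^{-1}$, has the required properties.
\end{proof}

The second lemma is a version of the sector estimate in \cite{Ep,Hi1}. For real $\omega$ let
$$
\Sigma(\omega):=\{\rho e^{i\tau\omega}:\rho>0,\ 0\le\tau\le1\}.
$$

\begin{lemma}\label{L-1.4}
Assume {\rm(I)} and let $Z_1,Z_2$ be an admissible pair. Let $z\in\bC^+$ and
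$\theta:=\arg z\in(0,\pi)$. Then all eigenvalues of
$$
\Phi((A_1+zA_2)^p)\,\Psi((B_1+zB_2)^q),
$$
with principal powers, lie in $\Sigma(\gamma\theta)$.
\end{lemma}

\begin{proof}
We have $\Im X^{-1}=-X^{-1}(\Im X)(X^{-1})^*$ for invertible $X$, and
\begin{equation}\label{F-1.3}
x^{-\alpha}=\frac{\sin\alpha\pi}{\pi}\int_0^\infty\frac{u^{-\alpha}}{x+u}\,du,
\qquad0<\alpha<1.
\end{equation}
These formulas show, for $0<|p|\le1$, that $\pm\Im X>0$ implies $\pm p\,\Im X^p>0$.

The numerical range of $X:=A_1+zA_2$ lies in $\Sigma(\theta)$. So $\Im(e^{i\delta}X)>0$ for
$0<\delta<\pi-\theta$, and $\Im(e^{-i\delta'}X)<0$ for $\theta<\delta'<\pi$. Suppose that
$p\ne0$. Since $\Phi$ commutes with $\mathrm{Im}$ and is strictly positive, every $\zeta$ in
the numerical range of $P:=\Phi(X^p)$ satisfies
$$
p\,\Im(e^{ip\delta}\zeta)>0,\qquad p\,\Im(e^{-ip\delta'}\zeta)<0.
$$
Letting $\delta\searrow0$ and $\delta'\searrow\theta$ we get $\zeta\in\Sigma(p\theta)$. This is
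also true for $p=0$, where $P=\Phi(I)>0$. Likewise, the numerical range of
$Q:=\Psi((B_1+zB_2)^q)$ lies in $\Sigma(q\theta)$.

Let $PQv=\mu v$ with $v\ne0$, and put $u:=Qv\ne0$. Then
$\langle u,Pu\rangle=\mu\,\overline{\langle v,Qv\rangle}$. Since $p$ and $q$ do not have
opposite signs, it follows that $\mu\in\Sigma(\gamma\theta)$.
\end{proof}

\noindent
{\it Proof of Theorem \ref{T-1.1}.}\enspace
In the notation of Lemma \ref{L-1.4} we have $|\gamma\theta|<2\pi$. So the branch
$\rho e^{i\gamma\phi}\mapsto\rho^{1/\gamma}e^{i\phi}$, $0\le\phi\le\theta$, of the power
$1/\gamma$ is analytic on a sector slightly wider than $\Sigma(\gamma\theta)$. The branches for
different $\theta$ are compatible. Hence
$$
T(z):=\bigl\{\Phi((A_1+zA_2)^p)\,\Psi((B_1+zB_2)^q)\bigr\}^{1/\gamma}
$$
is analytic in $\bC^+$, and its eigenvalues lie in $\Sigma(\arg z)$. As $z\to y\in(0,\infty)$
they tend to the eigenvalues of $F(Z_1+yZ_2)$.

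Let $G$ be given by Lemma \ref{L-1.3}. We have
$$
0\le\Im G(z)\le(\Im\Tr T(z))I\longrightarrow0\quad\mbox{as $z\to y\in(0,\infty)$}.
$$
By the reflection principle, applied to each $\langle v,G(z)v\rangle$, the function $G$
continues analytically to $\bC\setminus(-\infty,0]$ and is Hermitian on $(0,\infty)$. There it
has the same eigenvalues as $F(Z_1+yZ_2)$, so it is positive definite.

We now use L\"owner's representation (see \cite[Chapter V]{Bh} and \cite{KA}). If a scalar
function is analytic on $\bC\setminus(-\infty,0]$, is non-negative on $(0,\infty)$ and has
non-negative imaginary part on $\bC^+$, then it is the integral of $z/(\xi+(1-\xi)z)$ against a
unique finite positive measure on $[0,1]$. Applying this to $\langle v,G(z)v\rangle$ and
polarizing, we obtain an $\bM_l^+$-valued measure $E$ with
\begin{equation}\label{F-1.4}
G(z)=\int_{[0,1]}\frac{z}{\xi+(1-\xi)z}\,dE(\xi).
\end{equation}

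Finally, diagonalize $G(y)$ and $F(Z_1+yZ_2)$ by Rellich's theorem. Some permutation matches
the two lists of analytic eigenvalues for uncountably many $y$, and therefore for all $y$. So
$G(y)=U(y)F(Z_1+yZ_2)U(y)^*$ with a real-analytic unitary $U$. Homogeneity gives
\eqref{F-1.2}.\qed

\section{Approximation by linear pencils}

In this section we treat both ranges. A {\it pencil} is a function $L(x,y)=xC+yD$ with
Hermitian matrices $C,D$. Eigenvalues are counted with multiplicities.

\begin{thm}\label{T-2.1}
Assume {\rm(I)} or {\rm(II)}, and let $Z_1,Z_2$ be an admissible pair. There is a sequence of
pencils $L_\nu(x,y)=xC_\nu+yD_\nu$, of sizes at least $l$, with the following properties for all
$x,y>0$.
\begin{itemize}
\item[\rm(1)] Under {\rm(I)}, $C_\nu,D_\nu\ge0$, and the $l$ smallest eigenvalues of
$L_\nu(x,y)$ converge to the eigenvalues of $F(xZ_1+yZ_2)$. All its other eigenvalues are at
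least $\nu\min\{x,y\}$.
\item[\rm(2)] Under {\rm(II)}, the $l$ largest eigenvalues of $L_\nu(x,y)$ converge to the
eigenvalues of $F(xZ_1+yZ_2)$. All its other eigenvalues are at most $0$.
\end{itemize}
\end{thm}

For (2) we use the theorem of Helton and Vinnikov \cite{HV}, in the form given by Lewis,
Parrilo and Ramana \cite{LPR}. {\it Let $h(w,x,y)$ be a real homogeneous polynomial of degree
$N$ with $h(1,0,0)=1$, such that $h(\cdot,x,y)$ has only real zeros for all real $x,y$. Then
$h(w,x,y)=\det(wI-xC-yD)$ for some real symmetric $N\times N$ matrices $C,D$.} Its use for
transferring matrix inequalities to such polynomials appears in \cite{Gu}.

\begin{proof}
(1)\enspace
Let $G$ be as in \eqref{F-1.4}, so that $E([0,1])=G(1)>0$. For $z\in\bC^+$ the numerical range
of $z^{-1}G(z)$ lies in $\Sigma(-\arg z)$. Hence $G(z)$ is invertible and
$\Im(zG(z)^{-1})\ge0$. The function $zG(z)^{-1}$ is analytic on $\bC\setminus(-\infty,0]$ and
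positive definite on $(0,\infty)$, so it too has the form \eqref{F-1.4}, with a measure $E'$.
Therefore
\begin{equation}\label{F-2.1}
F(xZ_1+yZ_2)^{-1}\simeq\{xG(y/x)\}^{-1}=\int_{[0,1]}\frac{dE'(\xi)}{\xi x+(1-\xi)y}.
\end{equation}
Partition $[0,1]$ into $\nu$ intervals of equal length, with $E'$-measures $E_1,\dots,E_\nu$.
Choose $\xi_i$ in the $i$th interval and put $\ell_i:=\xi_ix+(1-\xi_i)y$. The Riemann sums
$R_\nu:=\sum_i\ell_i^{-1}E_i$ converge to the integral in \eqref{F-2.1}. Let $V$ be the block
column with entries $E_i^{1/2}$ and let $\Lambda:=\bigoplus_i\ell_iI_l$. Then
$R_\nu=V^*\Lambda^{-1}V$. Define
$$
W:=VV^*+\nu^{-1}I,\qquad L_\nu(x,y):=W^{-1/2}\Lambda W^{-1/2}.
$$
This is a pencil with positive semidefinite coefficients, and
$$
L_\nu(x,y)^{-1}\simeq\Lambda^{-1/2}W\Lambda^{-1/2}
=\Lambda^{-1/2}VV^*\Lambda^{-1/2}+\nu^{-1}\Lambda^{-1}.
$$
The first term on the right is unitarily equivalent to $R_\nu\oplus0$, and the second has norm
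at most $1/(\nu\min\{x,y\})$. Weyl's perturbation inequality gives the assertion.

(2)\enspace
For $0\le\alpha\le1$, the function $x^{-\alpha}$ on $(0,\infty)$ is a pointwise limit of
non-empty finite sums of terms $c/(x+u)$ with $c,u>0$. Indeed, one can take Riemann sums in
\eqref{F-1.3} if $0<\alpha<1$, the functions $\nu/(x+\nu)$ if $\alpha=0$, and $1/(x+\nu^{-1})$
if $\alpha=1$. Choose such sums, depending on $\nu$, with
$$
\sum_i\frac{c_i}{x+u_i}\longrightarrow x^{p-2},\qquad
\sum_j\frac{d_j}{x+v_j}\longrightarrow x^q.
$$
For $(A,B)=xZ_1+yZ_2$, where $x,y$ are now arbitrary real numbers, define
\begin{align*}
P(w)&:=\sum_ic_i\Phi\bigl(A^2(A+u_iwI)^{-1}\bigr),\qquad
Q(w):=\sum_jd_j\Psi\bigl((B+v_jwI)^{-1}\bigr),\\
\Delta(w)&:=\prod_i\det(A+u_iwI)\prod_j\det(B+v_jwI),
\end{align*}
and put
$$
M_\nu(w):=Q(w)^{-1}-P(w),\qquad
h_\nu(w,x,y):=\det\bigl(\Delta(w)\{I-Q(w)P(w)\}\bigr).
$$

{\it Step 1: $h_\nu$ is a multiple of the characteristic polynomial of a pencil.}\enspace
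The entries of $\Delta QP$ are polynomials in $(w,x,y)$, and $QP$ is homogeneous of degree
zero. So $h_\nu$ is a homogeneous polynomial of degree $l\deg\Delta$. It is real, because $P$
and $Q$ are Hermitian for real arguments and $\det(I-QP)=\det(I-PQ)$. For $x=y=0$ we have
$P=0$, so $h_\nu(1,0,0)>0$.

Let $x,y\in\bR$ and $w\in\bC^+$. Then $\Delta(w)\ne0$. Since $A$ and $B$ are Hermitian,
$$
\Im\{A^2(A+u_iwI)^{-1}\}\le0,\qquad\Im\{(B+v_jwI)^{-1}\}<0.
$$
By strict positivity, $\Im P(w)\le0$ and $\Im Q(w)<0$. Hence $Q(w)$ is invertible and
$\Im M_\nu(w)>0$. Consequently
\begin{equation}\label{F-2.2}
h_\nu=\Delta^l\det Q\,\det M_\nu
\end{equation}
does not vanish at $w$. As $h_\nu$ is real, all zeros of $h_\nu(\cdot,x,y)$ are real. The
Helton--Vinnikov theorem gives a pencil $L_\nu$ with
$$
h_\nu(w,x,y)=h_\nu(1,0,0)\det(wI-L_\nu(x,y)).
$$

{\it Step 2: the positive eigenvalues of $L_\nu$.}\enspace
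Fix $x,y>0$, so that $A,B>0$. For $w>0$ we have $\Delta(w)>0$ and $Q(w)>0$. By \eqref{F-2.2},
the positive eigenvalues of $L_\nu(x,y)$ are the positive zeros of $\det M_\nu$, with the same
multiplicities. Differentiating in $w$ gives $P'\le0$ and $Q'<0$, so
$$
M_\nu'=-Q^{-1}Q'Q^{-1}-P'>0\quad\mbox{on $(0,\infty)$}.
$$
Thus each of the $l$ analytic eigenvalues of $M_\nu(w)$ has positive derivative. It has at most
one zero, and that zero is simple. So $L_\nu(x,y)$ has at most $l$ positive eigenvalues.
Moreover, let $\iota_\nu(w)$ be the number of negative eigenvalues of $M_\nu(w)$. If
$0<w_1<w_2$ and $M_\nu(w_1),M_\nu(w_2)$ are invertible, then $L_\nu(x,y)$ has exactly
$\iota_\nu(w_1)-\iota_\nu(w_2)$ eigenvalues in $(w_1,w_2)$.

{\it Step 3: passage to the limit.}\enspace
For fixed $w>0$ we have $P(w)\to w^{1-p}\Phi(A^p)$ and $Q(w)\to w^{-1-q}\Psi(B^q)$ as
$\nu\to\infty$. Hence
$$
M_\nu(w)\longrightarrow w^{1-p}\bigl\{w^\gamma\Psi(B^q)^{-1}-\Phi(A^p)\bigr\}.
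$$
The limit is congruent to $w^\gamma I-F(A,B)^\gamma$. Suppose that $w$ is not an eigenvalue of
$F(A,B)$. Since $\gamma>0$, for all large $\nu$ the matrix $M_\nu(w)$ is invertible and
$\iota_\nu(w)$ is the number of eigenvalues of $F(A,B)$ greater than $w$. By Step 2, a small
interval around an eigenvalue of $F(A,B)$ of multiplicity $d$ contains exactly $d$ eigenvalues
of $L_\nu(x,y)$ for large $\nu$. This accounts for $l$ positive eigenvalues, and there are no
others.
\end{proof}

\begin{remark}\label{R-2.2}\rm
Over the range (I), Theorem \ref{T-1.1} captures every restriction on the eigenvalues that is
stable under limits. Indeed, the argument for \eqref{F-2.1} applies to any measure $E$ with
$E([0,1])>0$. The approximants $R_\nu^{-1}$ are themselves functions $F$, with $(p,q)=(-1,0)$,
$A=\diag(\ell_1,\dots,\ell_\nu)$, $\Phi(X)=\sum_iX_{ii}E_i$ and $\Psi(I)=I$.
\end{remark}

\begin{remark}\label{R-2.3}\rm
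Zhou's inequalities follow from the above. For $s=1/\gamma$ and two points, \eqref{F-0.1} is
contained in Corollary \ref{C-1.2}. Under (II), let $L,L'$ be the values of $L_\nu$ at two
points $Z,Z'$ of a line, and let $0<\alpha<1$. Compress $\alpha L+(1-\alpha)L'$ to the span of
its top $l$ eigenvectors. By Cauchy's interlacing theorem, the compression of $L$ is dominated
by an $l\times l$ Hermitian matrix having the top $l$ eigenvalues of $L$, and the same holds
for $L'$. Letting $\nu\to\infty$ along a subsequence, we obtain unitaries $U,U'$ with
$$
F(\alpha Z+(1-\alpha)Z')\le\alpha UF(Z)U^*+(1-\alpha)U'F(Z')U'^*.
$$
More points are handled by induction. The other values of $s$ follow from the inequality
$f(\alpha X+(1-\alpha)Y)\le U\{\alpha f(X)+(1-\alpha)f(Y)\}U^*$, which holds with a suitable
unitary $U$ for monotone convex $f$ \cite{AB}.
\end{remark}

\section{Higher derivatives of trace functions}

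For a line and a function $f\in C^k(0,\infty)$ we consider
$$
\ffi(t):=\Tr f\bigl(F(A+tH,B+tK)\bigr),\qquad t\in J.
$$
By Rellich's theorem, $\ffi$ is of class $C^k$.

\begin{thm}\label{T-3.1}
Let $k\ge2$ and $f\in C^k(0,\infty)$.
\begin{itemize}
\item[\rm(1)] Assume {\rm(I)} and $(-1)^jf^{(j)}\ge0$ for $1\le j\le k$. If $k$ is even, or if
$H,K\ge0$, then $(-1)^k\ffi^{(k)}\ge0$ on $J$.
\item[\rm(2)] Assume {\rm(II)} and let $k$ be even. If $f^{(k-1)}\ge0$, $f^{(k)}\ge0$ and
$f^{(j)}(0+)=0$ for $1\le j\le k-2$, then $\ffi^{(k)}\ge0$ on $J$.
\end{itemize}
\end{thm}

The linear case is Hein\"avaara's theorem \cite[Corollary 1.2]{He}. {\it Let $C,D$ be Hermitian
and let $g$ be smooth on $\bR$ with $g^{(k)}\ge0$. If $k$ is even or $D\ge0$, then
$t\mapsto\Tr g(C+tD)$ has non-negative $k$th derivative.}

\begin{proof}
Call a function {\it $k$-convex} if its divided differences of order $k$ are non-negative. This
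property is preserved by pointwise limits and by integration against positive measures. For
$C^k$ functions it means that the $k$th derivative is non-negative. Both $(x-c)_+^{k-1}$ and
$(-1)^k(c-x)_+^{k-1}$ have $k$th distributional derivative $(k-1)!\,\delta_c$. By
mollification and Hein\"avaara's theorem, the functions
\begin{equation}\label{F-3.1}
t\longmapsto\Tr(C+tD-cI)_+^{k-1},\qquad t\longmapsto(-1)^k\Tr(cI-C-tD)_+^{k-1}
\end{equation}
are therefore $k$-convex if $k$ is even or $D\ge0$.

Write the line as in \eqref{F-1.1}, and let $F(t)$ and $L_\nu(t)$ be the values along it of $F$
and of the pencils in Theorem \ref{T-2.1}. Each $L_\nu(t)$ is affine in $t$.

(1)\enspace
If $H,K\ge0$, then the slope of $L_\nu(t)$ is $D_\nu\ge0$. By Theorem \ref{T-2.1}\,(1),
$$
\Tr(cI-L_\nu(t))_+^{k-1}\longrightarrow\Tr(cI-F(t))_+^{k-1}
$$
for all $c>0$ and $t\in J$. So \eqref{F-3.1} shows that $(-1)^k\ffi$ is $k$-convex when
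$f(x)=(c-x)_+^{k-1}$. The same is true for $f(x)=-x$, which is the limit of
$\{(c-x)_+^{k-1}-c^{k-1}\}/\{(k-1)c^{k-2}\}$ as $c\to\infty$.

Now let $f$ be as in the statement. The function $-f'$ decreases to a limit $b\ge0$ at
infinity. The derivatives $f^{(j)}$ with $2\le j\le k-1$ are monotone, and they tend to $0$ at
infinity because $f'$ is bounded there. Repeated integration gives Williamson's representation
\cite{Wi}
$$
f(x)=f(1)-b(x-1)+\int_0^\infty\frac{(c-x)_+^{k-1}-(c-1)_+^{k-1}}{(k-1)!}\,(-1)^kf^{(k)}(c)\,dc.
$$
Since $(-1)^kf^{(k)}\ge0$, the assertion follows from the special cases above.

(2)\enspace
By Theorem \ref{T-2.1}\,(2), for all $c\ge0$ and $t\in J$,
$$
\Tr(L_\nu(t)-cI)_+^{k-1}\longrightarrow\Tr(F(t)-cI)_+^{k-1}.
$$
So the limit is $k$-convex by \eqref{F-3.1}. The limit $f^{(k-1)}(0+)$ is finite and
non-negative, and Taylor's formula reads
$$
f(x)=f(0+)+\frac{f^{(k-1)}(0+)}{(k-1)!}\,x^{k-1}
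+\int_0^\infty\frac{(x-c)_+^{k-1}}{(k-1)!}\,f^{(k)}(c)\,dc.
$$
Hence $\ffi$ is $k$-convex.
\end{proof}

Taking $f(x)=\pm x^{\gamma s}$ we obtain

\begin{cor}\label{C-3.2}
Let $\ffi_s(t):=\Tr F_s(A+tH,B+tK)$ along any line, and let $k\ge2$ be even.
\begin{itemize}
\item[\rm(1)] Under {\rm(I)}, $\ffi_s^{(k)}\le0$ if $0<\gamma s\le1$, and $\ffi_s^{(k)}\ge0$ if
$\gamma s<0$.
\item[\rm(2)] Under {\rm(II)}, $\ffi_s^{(k)}\ge0$ if $\gamma s\ge k-1$.
\end{itemize}
\end{cor}

For $k=2$ these are the known concavity/convexity theorems in their full range, obtained here
without variational formulas. For $|\gamma s|\le1$, part (1) can also be read off from the Pick
function representations in \cite{Ep,Hi2}. The remaining cases appear to be new.

\begin{cor}\label{C-3.3}
Assume {\rm(I)} and $H,K\ge0$. If $f$ is completely monotone on $(0,\infty)$, then $\ffi$ is
completely monotone on $[0,\infty)$. In particular, there is a positive measure $\mu$ on
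$[0,\infty)$ such that
$$
\Tr\exp\bigl(-F(A+tH,B+tK)\bigr)=\int_{[0,\infty)}e^{-tu}\,d\mu(u),\qquad t\ge0.
$$
\end{cor}

Indeed, $\ffi\ge0$, and $\ffi'\le0$ because the right-hand side of \eqref{F-1.2} is
non-decreasing in $y$. The higher derivatives are covered by Theorem \ref{T-3.1}\,(1), and
Bernstein's theorem gives $\mu$.

For $(p,q)=(1,0)$ and $\Phi=\Psi=\id$ this is Stahl's theorem \cite{St}, formerly the
Bessis--Moussa--Villani conjecture. That case is part of Hein\"avaara's theorem, so we do not
give a new proof of it. The corollary extends it, for instance, to
$$
\Tr\exp\bigl(-\{(A+tH)^p+(B+tK)^p\}^{1/p}\bigr),\qquad0<|p|\le1.
$$
To see this, take $q=0$ and $\Psi(I)=I$, and let $\Phi$ add the two diagonal blocks of a
$2\times2$ block matrix.

\section{Necessary conditions}

We first explain why (I) and (II) are the only ranges to be considered. Hiai
\cite[Propositions 4.1 and 4.4]{Hi1} tested $\Tr F_s$ on the maps $\Phi=X^*\cdot X$ and
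$\Psi=\id$. He showed that joint concavity for all these maps forces (I) and $0<\gamma s\le1$.
Hence the concavity assertion of Corollary \ref{C-1.2} holds for no other parameters.

He also showed that joint convexity forces, up to interchanging $p$ and $q$, one of three
cases: (I) with $\gamma s<0$; (II) with $\gamma s\ge1$; or $(-p,-q)$ in (II) with
$\gamma s\ge1$. The third case does not survive for general positive maps (compare
\cite[Remark 4.6]{Hi2}). There $p,s<0$. Take $\Phi=\Tr:\bM_2\to\bC$ and $A=\diag(a,1)$, and fix
$B$. Then $\Tr F_s$ is a positive multiple of $(a^p+1)^s$. This function is bounded and strictly
increasing on $(0,\infty)$, so it is not convex.

We next turn to the hypotheses in Section 3.

\begin{prop}\label{P-4.1}
Let $k\ge2$.
\begin{itemize}
\item[\rm(1)] Fix $-1\le p,q\le0$ and $f\in C^k(0,\infty)$. If the conclusion of Theorem
\ref{T-3.1}\,(1) holds for all $\Phi,\Psi$ and all lines with $H,K\ge0$, then
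$(-1)^jf^{(j)}\ge0$ for $1\le j\le k$.
\item[\rm(2)] For each $(p,q)$ in {\rm(II)} and even $k$, the bound $k-1$ in Corollary
\ref{C-3.2}\,(2) cannot be lowered.
\end{itemize}
\end{prop}

\begin{proof}
(1)\enspace
For $\eps>0$ let $\Phi(X)=\Psi(X)=X_{11}+\eps X_{22}$ on $\bM_2$, and consider the line on which
both variables equal $\diag(t,1)$, $t>0$. Then $\ffi=f\circ g_\eps$, where
$$
g_\eps(t):=\{(t^p+\eps)(t^q+\eps)\}^{1/\gamma}.
$$
As $t\to\infty$, $g_\eps(t)$ has a finite positive limit, so $\ffi$ is bounded near infinity.
Suppose that $(-1)^j\ffi^{(j)}\ge0$ for some $j\ge2$. Then $\ffi^{(j-1)}$ is monotone, and its
limit at infinity is $0$ because $\ffi$ is bounded there. Hence $(-1)^{j-1}\ffi^{(j-1)}\ge0$.
By downward induction, $(-1)^j\ffi^{(j)}\ge0$ for $1\le j\le k$. As $\eps\searrow0$,
$g_\eps(t)$ converges to $t$ with all derivatives, which gives the assertion.

(2)\enspace
In the scalar case with both variables equal to $t$ we have $\ffi_s(t)=t^{\gamma s}$. Its $k$th
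derivative is negative when $k-2<\gamma s<k-1$.
\end{proof}

\section{Limits of matrix concavity and convexity}

The strongest statement suggested by \eqref{F-0.1} and Corollary \ref{C-1.2} is that $F$ becomes
matrix concave under (I), and matrix convex under (II), after conjugation by a unitary depending
only on the point $(A,B)$. We now disprove both halves, with $\Phi=\Psi=\id$ on $\bM_2$ and with
no regularity assumed of the unitaries. Since Zhou's inequalities hold in both examples, the
examples also show that Corollary \ref{C-1.2} is not a formal consequence of such inequalities.

The first example shows that lines cannot be replaced by affine planes.

\begin{prop}\label{P-5.1}
For $0\le t\le1$ and $u>1$ let
$$
A:=\begin{bmatrix}1&1\\1&u\end{bmatrix},\qquad
B:=\begin{bmatrix}1+3t&1+t\\1+t&u\end{bmatrix}.
$$
There is no matrix concave function $G$ on $[0,1]\times(1,\infty)$ such that
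$G(t,u)\simeq(A^{1/2}BA^{1/2})^{1/2}$ for all $t,u$.
\end{prop}

\begin{proof}
The matrix $B$ is positive definite for $t=0,1$, and hence for all $t$. Suppose that $G$ exists.
Put $b:=1+3t$ and $c:=1+t$. The eigenvalues $\alpha\ge\beta$ of $G(t,u)$ satisfy
\begin{equation}\label{F-5.1}
\alpha^2+\beta^2=u^2+b+2c,\qquad\alpha^2\beta^2=(u-1)(bu-c^2).
\end{equation}
It follows that $\beta\to\sqrt b$ and $\alpha-u\to0$ as $u\to\infty$. It also follows that
$\Tr G(0,u)=u+1$ and $\Tr G(1,u)=u+2$.

A matrix concave function with affine trace is affine. So $G(j,u)=G_j+u\Pi_j$ for $j=0,1$, where
$\Pi_j=\lim_{u\to\infty}G(j,u)/u$ is a projection of rank one. By concavity,
\begin{equation}\label{F-5.2}
G(t,u)-(1-t)G(0,u)-tG(1,u)\ge0.
\end{equation}
Since $\beta$ stays bounded, $(1-t)\Pi_0+t\Pi_1$ is singular for $0<t<1$, and so $\Pi_0=\Pi_1$.
Choose the basis so that this projection is $\diag(0,1)$. The largest eigenvalue of $G(j,u)$ is
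then $u+(G_j)_{22}+o(1)$, whence $(G_j)_{22}=0$. Now \eqref{F-5.2} gives
$$
0\le G(t,u)_{22}-u\le\alpha-u.
$$
A non-negative concave function on $(1,\infty)$ that tends to $0$ at infinity vanishes
identically. Thus $G(t,u)_{22}=u$.

The positive semidefinite matrix in \eqref{F-5.2} therefore has zero $(2,2)$ entry, and so its
off-diagonal entries vanish. Hence $G(t,u)_{12}=\zeta(t)$ is affine in $t$ and independent of
$u$. Moreover, $G(t,u)_{11}=\alpha+\beta-u\to\sqrt b$. The first identity in \eqref{F-5.1} reads
$G(t,u)_{11}^2+2|\zeta(t)|^2=b+2c$. Letting $u\to\infty$ we obtain $|\zeta(t)|^2=1+t$ on
$[0,1]$, which is impossible for an affine function $\zeta$.
\end{proof}

The second example shows that under (II) matrix convexity can fail even on a line. Note that
$F_s(A,I)=A^{ps}$.

\begin{prop}\label{P-5.2}
Let $r\ge14$ and $A_t:=\begin{bmatrix}t&1\\1&1\end{bmatrix}$ for $t>1$. There is no matrix
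convex function $G$ on $(1,\infty)$ such that $G(t)\simeq A_t^r$ for all $t$. In particular,
the convex analogue of Corollary \ref{C-1.2} fails for $F$ under {\rm(II)} whenever
$p\ge14(p+q)$.
\end{prop}

\begin{proof}
Suppose that $G$ exists. Put $t_j:=(5/4)^j$, so that $t_j=\frac59t_{j-1}+\frac49t_{j+1}$. Let
$\beta_j$ and $\beta_j+g_j$ be the smaller and the larger eigenvalue of $G(t_j)$. The
eigenvalues of $A_t$ are $1-t^{-1}+O(t^{-2})$ and $t+O(t^{-1})$. Hence
$\beta_j=1-rt_j^{-1}+O(t_j^{-2})$ and $g_j\sim t_j^r$, and
\begin{equation}\label{F-5.3}
\delta_j:=\beta_j-\tfrac59\beta_{j-1}-\tfrac49\beta_{j+1}\sim\frac r{20}\Bigl(\frac45\Bigr)^j.
\end{equation}
Let $v_j$ be a unit eigenvector for $\beta_j$. For unit vectors put
$$
d(v,v'):=\|vv^*-v'v'^*\|=(1-|\langle v,v'\rangle|^2)^{1/2}.
$$
This satisfies the triangle inequality, and
$\langle v,G(t_j)v\rangle=\beta_j+g_jd(v,v_j)^2$. Write $d_j:=d(v_j,v_{j+1})$. Convexity of
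$\langle v_{j+1},G(t)v_{j+1}\rangle$ at $t_{j-1},t_j,t_{j+1}$ gives
$$
\delta_j+g_jd_j^2\le\tfrac59\,g_{j-1}(d_{j-1}+d_j)^2.
$$
We have $g_{j-1}/g_j\to(4/5)^r<1/20$. So there is a $\kappa<1/6$ such that, with
$e_j:=g_j^{1/2}d_j$,
$$
e_j\le(\delta_j+e_j^2)^{1/2}\le\frac{\sqrt5}3\,e_{j-1}+\kappa e_j
$$
for all large $j$. Hence $e_j^2\le\rho\,e_{j-1}^2$, where $\rho:=5/\{9(1-\kappa)^2\}<4/5$. The
same inequality then gives $\delta_j=O(\rho^j)$, which contradicts \eqref{F-5.3}.
\end{proof}

\section*{Concluding remarks}

Under (I) the answer is sharp in three respects. Matrix concavity up to unitaries holds on every
line for exactly those parameters for which the trace is concave. The possible eigenvalue
functions are described up to closure by \eqref{F-1.2}. And lines cannot in general be replaced
by planes.

Under (II), Theorem \ref{T-2.1}\,(2) holds throughout, while matrix convexity up to unitaries
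does not. We have not determined the exact set of $(p,q)$ for which $F$ has the latter property
on all lines. It contains $(1,0)$, where $F$ is unitarily equivalent to a linear function, and
by Proposition \ref{P-5.2} it omits all points of (II) near $(1,-1)$. The constant $14$ was
chosen to keep the proof short.

\end{document}
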